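\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\F}{\mathbb F}

\title{On the real zeros of characteristic polynomials of binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sokal conjectured that the chromatic polynomial of a loopless graph has no real zero larger than its maxmaxflow $\Lambda$. Both notions extend to binary matroids. We show that for binary matroids the statement fails for every $\Lambda\geq 23$, and that real zeros exceed $1.42\Lambda$ when $\Lambda$ is large.

For graphs the conjecture remains open. We show that its degree version fails once a clique is precolored, and we prove a sharp analogue for the spanning forest polynomial.
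\end{abstract}

\section{Introduction}
The characteristic polynomial of a matroid $M$ with ground set $E$ and rank function $r$ is
\[
\chi(M;q):=\sum_{S\subseteq E}(-1)^{|S|}q^{r(E)-r(S)}.
\]
For the cycle matroid of a graph $G=(V,E)$ it agrees, up to a power of $q$, with the chromatic polynomial $P(G;q)=\sum_{S\subseteq E}(-1)^{|S|}q^{c(S)}$. Here $c(S)$ is the number of components of $(V,S)$.

Sokal~\cite{Sokal01} proved that the zeros of $P(G;q)$ have modulus $O(\Delta)$ when $G$ has maximum degree $\Delta$, and Bencs and Regts~\cite{BR} obtained the bound $4.25\Delta$. Degrees are not determined by the cycle matroid. This led Jackson and Sokal~\cite{JS} to study the \emph{maxmaxflow} $\Lambda(G)$, the largest number of edge-disjoint paths joining two vertices of $G$. It is at most the second-largest degree, and on the real line it is expected to give the exact bound.

\begin{conjecture}[{\cite[Conjecture 9.7]{Sokal05}}]\label{conj:sokal}
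If $G$ is a loopless graph, then $P(G;q)>0$ for all real $q>\Lambda(G)$.
\end{conjecture}

The stronger statement that no complex zero has real part above $\Lambda(G)$ is false. Royle found a counterexample (see~\cite{Sokal05}), and Bencs, Huijben and Regts~\cite{BHR} found one for every sufficiently large second-largest degree. The offending zeros in these examples are not real.

For a binary matroid $M$, let $\Lambda(M)$ be the least integer such that the cocycle space of $M$ has a basis whose members have size at most $\Lambda(M)$. For graphs this is the maxmaxflow~\cite{JS}. Jackson and Sokal conjectured that the complex zeros of $\chi(M;q)$ have modulus $O(\Lambda(M))$ for all loopless binary matroids, see~\cite[Conjecture 41]{Jackson}. We ask whether Conjecture~\ref{conj:sokal} extends in the same way. There is some evidence that it might. Oxley~\cite{Oxley} showed that $\chi(M;q)>0$ for real $q>d$ if $M$ is loopless and \emph{all} its cocircuits have size at most $d$. For binary projective geometries the largest zero is exactly $\Lambda(M)$. Our main result is that the answer is nevertheless negative.

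\begin{theorem}\label{thm:main}
For every integer $\Lambda\geq 23$ there is a simple binary matroid $M$ with $\Lambda(M)\leq\Lambda$ such that $\chi(M;q)$ has a real zero larger than $\Lambda$.
\end{theorem}

The bound fails by a constant factor, and it fails at integer points, where Conjecture~\ref{conj:sokal} is known to hold for graphs. Let $\kappa=1.4215\ldots$ be the solution of $\kappa\log\kappa=1/2$.

\begin{theorem}\label{thm:asymptotic}
Let $\varepsilon>0$ and let $\Lambda$ be sufficiently large. Let $q_0$ be an integer that is not a power of $2$, with $3\leq q_0\leq(\kappa-\varepsilon)\Lambda$. Then there is a simple binary matroid $M$ with $\Lambda(M)\leq\Lambda$ and $\chi(M;q_0)<0$. Moreover, the real zeros of the characteristic polynomials of simple binary matroids with $\Lambda(M)\leq\Lambda$ are dense in an open interval containing $q_0$.
\end{theorem}

The first assertion cannot hold at a power of $2$, because there $\chi(M;q_0)$ is a counting function by the theorem of Crapo and Rota~\cite{CR}.

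We stress that we do not settle Conjecture~\ref{conj:sokal} itself, and that we have not seen its matroid version stated as a conjecture in print. For graphs we decide two closely related statements. The first is the strengthening that one is led to by coloring the vertices one at a time.

\begin{theorem}\label{thm:clique}
For every integer $\Delta\geq18$ there is a graph $G$ with a clique $K$ such that all vertices outside $K$ have degree $\Delta$ and the polynomial $P(G;q)/P(K;q)$ has a real zero larger than $\Delta$.
\end{theorem}

The second concerns the \emph{forest polynomial}
\[
F(G;q):=\sum_{S\subseteq E\text{ acyclic}}(-1)^{|S|}q^{c(S)}.
\]
The polynomials $P$ and $F$ are the cases $p=1$ and $p=0$ of the rescaled antiferromagnetic Potts partition function
\begin{equation}\label{eq:potts}
\sum_{S\subseteq E}(-1)^{|S|}\,p^{|S|-|V|+c(S)}\,q^{c(S)}.
\end{equation}
For $p=0$ the expected bound does hold, together with the nonnegativity of all derivatives proposed in~\cite[Conjecture 9.6]{Sokal05}.

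\begin{theorem}\label{thm:forest}
Let $G$ be a loopless multigraph in which at most one vertex has degree larger than $\Delta$. Then $F(G;q)/q$ is a polynomial in $q-\Delta$ with nonnegative coefficients. In particular $F(G;q)>0$ for all real $q>\Delta$. If $G$ is bipartite and $\Delta$-regular, then $F(G;\Delta)=0$.
\end{theorem}

\subsection{Approach}
Adding an element to a matroid multiplies its characteristic polynomial by a simple factor times $1-R$. The ratio $R$ is multiplicative under direct sums, and direct sums do not increase $\Lambda$. Hence a single ratio with $|R|>1$ produces negative values and nearby zeros. Principles of this kind underlie the density theorems of Thomassen~\cite{Thomassen} and of Bencs, Huijben and Regts~\cite{BHR}.

We do not exhibit such a ratio directly. Instead we assume that all ratios lie in $[-1,1]$ and add $k$ \emph{random} vectors to the cycle matroid of a graph $G$. This raises the bound on $\Lambda$ by only $k$, and averaging gives an inequality
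\[
|P(G;q/2^k)|\leq K\cdot P(G;q)
\]
with $K$ independent of $G$. We take $k$ of order $\log q$, so that $q/2^k$ is close to $0$. For $\Delta$-regular graphs of large girth on $n$ vertices the left side is then roughly $\Delta^n$, by a result of Bencs and Csikv\'ari~\cite{BC}. The right side is roughly $(qe^{-\Delta/(2q)})^n$, by a result of Bandyopadhyay and Gamarnik~\cite{BG}. These are incompatible when $q<\kappa\Delta$.

Theorem~\ref{thm:clique} comes from an explicit example. For Theorem~\ref{thm:forest} we add up a signed recursion along all paths of even length from a vertex, after which every negative term cancels.

\subsection*{Organization}
Section~\ref{sec:ratios} introduces the ratios and proves the averaging inequality. Theorems~\ref{thm:main} and~\ref{thm:asymptotic} are proved in Section~\ref{sec:zeros}, Theorem~\ref{thm:clique} in Section~\ref{sec:clique}, and Theorem~\ref{thm:forest} in Section~\ref{sec:forest}. Section~\ref{sec:questions} contains some open questions.

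\section{Ratios of vector configurations}\label{sec:ratios}
A \emph{configuration} on a finite set $V$ is a finite multiset $A$ of nonzero vectors in $\F_2^V$. For $S\subseteq A$ we write $\langle S\rangle$ for the span of $S$ and $r(S)$ for its dimension. The \emph{degree} $\deg A$ is the maximum, over $v\in V$, of the number of vectors of $A$ with nonzero $v$-coordinate.

Let $M(A)$ be the loopless binary matroid of $A$. Its cocycle space is spanned by the rows of the matrix with columns $A$. Therefore
\[
\Lambda(M(A))\leq\deg A.
\]
Removing a repeated vector does not change $\chi(M(A);q)$ and does not increase the degree. So it suffices to prove Theorems~\ref{thm:main} and~\ref{thm:asymptotic} for configurations of degree at most $\Lambda$.

For a configuration $A$ and a nonzero vector $f\in\F_2^V$ define
\[
Z(A;q):=\sum_{S\subseteq A}(-1)^{|S|}q^{-r(S)},\qquad
N(A,f;q):=\sum_{\substack{S\subseteq A\\ f\in\langle S\rangle}}(-1)^{|S|}q^{-r(S)},
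\]
and the \emph{ratio} $R(A,f;q):=N(A,f;q)/Z(A;q)$. Since $Z(A;q)=q^{-r(A)}\chi(M(A);q)$, the functions $Z$ and $\chi$ have the same sign for $q>0$. As $q\to\infty$ we have $Z\to1$ and $R\to0$.

We write $A+f$ for $A$ with one copy of $f$ added. We write $A\oplus A'$ for the union of two configurations placed on disjoint sets of coordinates.

\begin{lemma}\label{lem:basic}
Let $A,A'$ be configurations and let $f,f'$ be nonzero vectors in their respective spaces. Then
\begin{itemize}
\item[(P1)] $Z(A+f;q)=(1-1/q)\big(Z(A;q)-N(A,f;q)\big)$,
\item[(P2)] $Z(A\oplus A';q)=Z(A;q)Z(A';q)$,
\item[(P3)] $N(A\oplus A',f\oplus f';q)=N(A,f;q)N(A',f';q)$,
\item[(P4)] $\deg\big((A\oplus A')+(f\oplus f')\big)=\max\{\deg(A+f),\deg(A'+f')\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (P1), pair each $S\subseteq A$ with $S+f$. The two terms cancel if $f\in\langle S\rangle$, and otherwise they add up to $(-1)^{|S|}q^{-r(S)}(1-1/q)$. The remaining properties follow from the definitions and the identity $\langle S\oplus S'\rangle=\langle S\rangle\oplus\langle S'\rangle$.
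\end{proof}

Call a real number $q>1$ \emph{safe for $\Lambda$} if $Z(A;q)\geq0$ for all configurations $A$ with $\deg A\leq\Lambda$.

\begin{lemma}\label{lem:safe}
Suppose that $q$ is safe for $\Lambda$ and that $\deg A\leq\Lambda-1$. Then
\[
0\leq Z(A+f;q)\leq 2Z(A;q)
\]
for every nonzero vector $f$.
\end{lemma}
\begin{proof}
The configurations $A$, $A+f$ and $B=(A\oplus A)+(f\oplus f)$ all have degree at most $\Lambda$. By Lemma~\ref{lem:basic},
\[
0\leq Z(B;q)=(1-1/q)\big(Z(A;q)^2-N(A,f;q)^2\big).
\]
Hence $|N(A,f;q)|\leq Z(A;q)$, and the claim follows from (P1).
\end{proof}

The next proposition is the main step. It compares the values of a chromatic polynomial at two different points.

\begin{proposition}\label{prop:average}
Let $q$ be safe for $\Lambda$ and not a power of $2$, and let $k\geq1$ be an integer. There is a constant $K=K(q,k)$ such that every loopless graph $G$ of maximum degree at most $\Lambda-k$ satisfies
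\[
|P(G;q/2^k)|\leq K\cdot P(G;q).
\]
\end{proposition}
\begin{proof}
Let $G=(V,E)$ have $n$ vertices, and let $A$ consist of the incidence vectors of its edges. Then $\deg A\leq\Lambda-k$. We have $r(S)=n-c(S)$ for $S\subseteq A$, and so $Z(A;q)=q^{-n}P(G;q)$.

Fix $j\leq k$ and vectors $f_1,\ldots,f_j\in\F_2^V$. For $I\subseteq\{1,\ldots,j\}$ let $f_I$ be the multiset $\{f_i\mid i\in I\}$, and put
\[
C(f_I):=\sum_{S\subseteq A}(-1)^{|S|}q^{-r(S\cup f_I)}.
\]
We claim that
\begin{equation}\label{eq:Cbound}
|C(f_1,\ldots,f_j)|\leq3^jZ(A;q).
\end{equation}
Zero vectors do not affect the left side, so we may assume that all $f_i$ are nonzero. By definition $Z(A+f_I;q)=\sum_{J\subseteq I}(-1)^{|J|}C(f_J)$. Inclusion--exclusion then gives
\[
C(f_1,\ldots,f_j)=\sum_{I\subseteq\{1,\ldots,j\}}(-1)^{|I|}Z(A+f_I;q).
\]
Adding a vector raises the degree by at most one. Repeated use of Lemma~\ref{lem:safe} therefore gives $0\leq Z(A+f_I;q)\leq2^{|I|}Z(A;q)$, and~\eqref{eq:Cbound} follows.

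Now choose $f_1,\ldots,f_j$ independently and uniformly at random from $\F_2^V$. For $S\subseteq A$ let
\[
D_S:=\Big\{a\in\F_2^j\ \Big|\ \sum_{i=1}^j a_if_i\in\langle S\rangle\Big\}.
\]
Then $r(S\cup\{f_1,\ldots,f_j\})=r(S)+j-\dim D_S$.

Put $\varphi_i(q):=\prod_{l=0}^{i-1}(q-2^l)$. Every finite vector space $D$ over $\F_2$ satisfies
\[
q^{\dim D}=\sum_{L\leq D}\varphi_{\dim L}(q),
\]
where the sum is over all subspaces of $D$. Indeed, for $q=2^m$ this counts the linear maps $\F_2^m\to D$ according to their image, and both sides are polynomials in $q$.

Let $L\leq\F_2^j$ be a fixed subspace of dimension $i$. The map $a\mapsto\sum_l a_lf_l$ sends a basis of $L$ to $i$ independent uniform vectors. Since $\langle S\rangle$ has codimension $c(S)$, the probability that $L\leq D_S$ is $2^{-ic(S)}$. Let $g_{j,i}$ be the number of $i$-dimensional subspaces of $\F_2^j$. We obtain
\begin{align*}
q^{n+j}\,\mathbb E\,C(f_1,\ldots,f_j)
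&=\sum_{S\subseteq A}(-1)^{|S|}q^{c(S)}\sum_{i=0}^jg_{j,i}\,\varphi_i(q)\,2^{-ic(S)}\\
&=\sum_{i=0}^jg_{j,i}\,\varphi_i(q)\,P(G;q/2^i).
\end{align*}
By~\eqref{eq:Cbound}, the last sum has absolute value at most $(3q)^jP(G;q)$. The coefficient of $P(G;q/2^j)$ in it is $\varphi_j(q)$, which is nonzero because $q>1$ is not a power of $2$. Induction on $j$ now shows that $|P(G;q/2^j)|\leq K(q,j)P(G;q)$ for $j=0,\ldots,k$.
\end{proof}

\section{Negative values and zeros}\label{sec:zeros}
We apply Proposition~\ref{prop:average} to graphs of large girth. For every $\Delta\geq3$ there is a sequence $(G_m)$ of connected $\Delta$-regular graphs whose girth tends to infinity~\cite{ES}. Let $n_m$ be the number of vertices of $G_m$, and let $T$ denote the Tutte polynomial. We need two known limits for such a sequence.

\begin{theorem}[Bandyopadhyay and Gamarnik~\cite{BG}]\label{thm:BG}
For every integer $Q\geq\Delta+1$,
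\[
\lim_{m\to\infty}P(G_m;Q)^{1/n_m}=Q(1-1/Q)^{\Delta/2}.
\]
\end{theorem}

\begin{theorem}[Bencs and Csikv\'ari~\cite{BC}]\label{thm:BC}
Write $d=\Delta-1$. For $1\leq x\leq d$,
\[
\lim_{m\to\infty}T(G_m;x,0)^{1/n_m}=d\Big(\frac{d^2}{d^2-x}\Big)^{(d-1)/2}.
\]
\end{theorem}

\begin{proposition}\label{prop:criterion}
Let $\Delta\geq11$, $q\geq3$ and $k$ be integers such that $q$ is not a power of $2$ and $2^k\geq2q$. Put $Q=\max\{q,\Delta+1\}$. If
\begin{equation}\label{eq:criterion}
Qe^{-\Delta/(2Q)}<\Delta-1.01,
\end{equation}
then $q$ is not safe for $\Delta+k$.
\end{proposition}
\begin{proof}
Let $s=q/2^k$, so that $0<s\leq1/2$. For a connected graph $G$ we have $|P(G;s)|=s\,T(G;1-s,0)$. The Tutte polynomial has nonnegative coefficients, so monotonicity and the Cauchy--Schwarz inequality give
\[
T(G;1-s,0)\geq T(G;\tfrac12,0)\geq\frac{T(G;1,0)^2}{T(G;2,0)}.
\]
By Theorem~\ref{thm:BC} and Bernoulli's inequality, with $d=\Delta-1\geq10$,
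\[
\liminf_{m\to\infty}|P(G_m;s)|^{1/n_m}\geq d\Big(1-\frac1{(d^2-1)^2}\Big)^{(d-1)/2}\geq d-\frac1{d^2}\geq\Delta-1.01.
\]
On the other hand, $0\leq P(G_m;q)\leq P(G_m;Q)$, because both numbers count colorings. Theorem~\ref{thm:BG} therefore gives
\[
\limsup_{m\to\infty}P(G_m;q)^{1/n_m}\leq Qe^{-\Delta/(2Q)}.
\]
If $q$ were safe for $\Delta+k$, then these two estimates and~\eqref{eq:criterion} would contradict Proposition~\ref{prop:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find $q\geq\Lambda$ that is not safe for $\Lambda$. Indeed, characteristic polynomials of loopless matroids are monic, so a negative value at $q$ forces a real zero larger than $q$. We use Proposition~\ref{prop:criterion} with $\Delta=\Lambda-k$. In both cases below $\Delta\geq11$ and $Q=q$.

If $23\leq\Lambda\leq31$, take $q=\Lambda$ and $k=6$. Then $\Delta/(2q)\geq17/46$, and
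\[
qe^{-\Delta/(2q)}<0.692\,q<q-7.01=\Delta-1.01.
\]

If $\Lambda\geq32$, take $q=\Lambda+1$ when $\Lambda$ is a power of $2$, and $q=\Lambda$ otherwise. Let $k=\lceil\log_2q\rceil+1$. Since $q\geq33$ we have $k+1\leq q/4$, and so $\Delta\geq3q/4$. Hence
\[
qe^{-\Delta/(2q)}\leq qe^{-3/8}<0.69\,q<0.75\,q-1.01\leq\Delta-1.01.\qedhere
\]
\end{proof}

\begin{remark}
The proof uses safety only for a graphic configuration with at most $k$ vectors added, and for the doubled configurations in Lemma~\ref{lem:safe}. So the counterexamples can be chosen to become graphic after deleting at most $2k-1=O(\log\Lambda)$ elements.
\end{remark}

To obtain density we show that a negative value gives rise to many nearby zeros.

\begin{proposition}\label{prop:dense}
Let $\Lambda\geq2$, and suppose that $q_0>2$ is not safe for $\Lambda$. Then the real zeros of the functions $Z(A;q)$ with $\deg A\leq\Lambda$ are dense in an open interval containing $q_0$.
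\end{proposition}
\begin{proof}
The hypothesis persists when $q_0$ is moved slightly. It therefore suffices to find real zeros arbitrarily close to $q_0$.

Among the configurations of degree at most $\Lambda$ with $Z\leq0$ at $q_0$, take one with the fewest vectors. It is nonempty, so we can write it as $A+f$, and $Z(A;q_0)>0$ by minimality. If $Z(A+f;q_0)=0$ we are done. Otherwise (P1) shows that $R(q):=R(A,f;q)$ satisfies $R(q_0)>1$.

Let $U=\{e\}$, where $e$ is the nonzero vector of $\F_2^1$. Then $R(U,e;q)=-1/(q-1)$. For positive integers $a$ and $b$, take the direct sum of $a$ copies of $A$ and $2b$ copies of $U$. Add to it the direct sum of $a$ copies of $f$ and $2b$ copies of $e$. By Lemma~\ref{lem:basic}, the resulting configuration $B$ has degree at most $\Lambda$, and
\[
Z(B;q)=(1-1/q)^{2b+1}Z(A;q)^a\Big(1-\frac{R(q)^a}{(q-1)^{2b}}\Big).
\]
Near $q_0$ the function $h(q):=\log R(q)/\log(q-1)$ is continuous and positive, and $Z(B;q)$ vanishes whenever $h(q)=2b/a$.

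Suppose that $h$ were equal to a constant $h_0>0$ on an interval. Then $R'/R=h_0/(q-1)$ as rational functions, which contradicts $R(q)\to0$ as $q\to\infty$. So $h$ takes rational values at points arbitrarily close to $q_0$, and these points are the required zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
We may assume that $x:=\kappa-\varepsilon$ is at least $1$. Put $k=\lceil\log_2\Lambda\rceil+2$ and $\Delta=\Lambda-k$. Then $2^k\geq2q_0$, and $Q=\max\{q_0,\Delta+1\}$ is at most $x\Lambda$. The left side of~\eqref{eq:criterion} increases with $Q$, so as $\Lambda\to\infty$ it is at most
\[
\big(xe^{-1/(2x)}+o(1)\big)\Lambda,
\]
uniformly in $q_0$. The right side is $(1-o(1))\Lambda$. Since $x<\kappa$, we have $xe^{-1/(2x)}<1$, so~\eqref{eq:criterion} holds for large $\Lambda$. The theorem follows from Propositions~\ref{prop:criterion} and~\ref{prop:dense}.
\end{proof}

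\section{Graphs with a precolored clique}\label{sec:clique}
\begin{proof}[Proof of Theorem~\ref{thm:clique}]
First let $\Delta$ be even. Let $K$ be a clique on $2\Delta$ vertices. Partition it into four sets $A_1,A_2,B_1,B_2$ of size $(\Delta-4)/2$ and four sets $X_{ij}$ of size $2$, where $i,j\in\{1,2\}$. Put $F_{ij}=A_i\cup B_j\cup X_{ij}$, so that $|F_{ij}|=\Delta-2$.

Add six vertices $a$, $b$ and $m_{ij}$. Join $a$ to $A_1\cup A_2$, and join $b$ to $B_1\cup B_2$. Join $m_{ij}$ to $a$, $b$ and $F_{ij}$. All six new vertices have degree $\Delta$. Call the resulting graph $G$.

Let $q$ be a large integer. Fix a proper coloring of $K$, and identify the vertices of $K$ with their colors. The number of extensions of this coloring to $G$ is $W(q):=P(G;q)/P(K;q)$. Writing $t=q-\Delta$, we have
\[
W(q)=\sum_{\alpha\notin A_1\cup A_2}\ \sum_{\beta\notin B_1\cup B_2}\ \prod_{i,j}\big(t+2-|\{\alpha,\beta\}\setminus F_{ij}|\big),
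\]
where $\alpha$ and $\beta$ are the colors of $a$ and $b$. The colors outside $K$ are interchangeable. Grouping the terms accordingly writes $W$ as a sum of such products whose coefficients are polynomials in $q$. In particular $W$ is a monic polynomial of degree $6$.

Suppose that $\alpha\neq\beta$. The sets $F_{ij}$ containing $\alpha$ all have the same index $j$, and those containing $\beta$ all have the same index $i$. Hence some $F_{ij}$ contains neither color, and the product has a factor $t$.

If $\alpha=\beta$, then this color either lies in one of the sets $X_{ij}$ or lies outside $K$. These terms add up to
\[
8(t+2)(t+1)^3+(q-2\Delta)(t+1)^4.
\]
Setting $t=0$ gives $W(\Delta)=16-\Delta<0$. So $W$ has a real zero larger than $\Delta$.

For odd $\Delta\geq19$, take the example for $\Delta-1$ and add to $K$ a new vertex adjacent to all other vertices. This replaces $W(q)$ by $W(q-1)$.
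\end{proof}

\section{Absence of zeros for the forest polynomial}\label{sec:forest}
Let $G=(V,E)$ be a loopless multigraph with Laplacian matrix $L$. Write $m_{uv}$ for the number of edges between $u$ and $v$, and $d_v$ for the degree of $v$. For $U\subseteq V$ define
\[
Y(U):=\sum_{M}q^{|M|}\det\big((qI-L)[U\setminus V(M)]\big).
\]
The sum is over all matchings $M$ of $G[U]$, and $[\,\cdot\,]$ denotes a principal submatrix. In particular $Y(\emptyset)=1$.

The following lemma is a form of the fermionic representation of forests due to Caracciolo, Jacobsen, Saleur, Sokal and Sportiello~\cite{CJSSS}. Our proof uses the identity $|V(T)|-|E(T)|=1$ for trees $T$ in the same way as~\cite{BC}.

\begin{lemma}\label{lem:fermion}
We have $F(G;q)=Y(V)$, and $F(G;q)=q\,Y(V-z)$ for every $z\in V$.
\end{lemma}
\begin{proof}
By the matrix-tree theorem, $\det\big((qI-L)[V\setminus X]\big)$ is a sum over the rooted spanning forests $S'$ whose set of roots contains $X$. Such a forest has weight $(-1)^{|S'|}$, times a factor $q$ for each root outside $X$.

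Apply this with $X=V(M)$ and put $S=S'\cup M$. Every edge of $M$ joins the roots of two trees of $S'$, so $S$ is a forest. Each tree of $S$ carries exactly one mark, which is either a root outside $X$ or an edge of $M$. Conversely, every forest with one vertex or edge marked in each tree arises exactly once.

The weight of a marked forest is $(-1)^{|S|}$, times $q$ for each marked vertex and $-q$ for each marked edge. Summing over the marks of a tree $T$ gives $q|V(T)|-q|E(T)|=q$. This proves the first identity.

For the second, take $X=V(M)\cup\{z\}$. The tree containing $z$ then carries no mark and contributes $1$ instead of $q$.
\end{proof}

A \emph{path} is a sequence $\gamma=(v_0,\ldots,v_k)$ of distinct vertices. Its weight is $m(\gamma):=\prod_{i<k}m_{v_iv_{i+1}}$. We write $U\setminus\gamma$ for $U\setminus\{v_0,\ldots,v_k\}$.

\begin{lemma}\label{lem:paths}
For $v\in U\subseteq V$ we have
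\[
Y(U)=\sum_\gamma m(\gamma)\,\big(q-b(\gamma)\big)\,Y(U\setminus\gamma).
\]
The sum is over all paths $\gamma=(v_0,\ldots,v_k)$ in $U$ with $v_0=v$ and $k\geq0$, and
\[
b(\gamma):=\begin{cases}
\displaystyle d_{v_k}-\sum_{i<k,\ i\text{ even}}m_{v_kv_i}&\text{if $k$ is even},\\[3ex]
\displaystyle\sum_{i<k,\ i\text{ even}}m_{v_kv_i}+\sum_{y\in U\setminus\gamma}m_{v_ky}&\text{if $k$ is odd}.
\end{cases}
\]
\end{lemma}
\begin{proof}
The matrix $qI-L$ has diagonal entries $q-d_u$ and off-diagonal entries $m_{uw}$. Expand the determinants in $Y(U')$ over permutations. A vertex $u\in U'$ is either a fixed point, or covered by the matching, or on a cycle of the permutation of length $l+1\geq2$. Therefore
\begin{align}
Y(U')={}&(q-d_u)Y(U'-u)+q\sum_{w\in U'-u}m_{uw}Y(U'-u-w)\notag\\
&+\sum_{\delta}(-1)^l\,m(\delta)\,m_{u_lu}\,Y(U'\setminus\delta),\label{eq:expand}
\end{align}
where $\delta=(u_0,\ldots,u_l)$ ranges over the paths in $U'$ with $u_0=u$ and $l\geq1$.

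For each path $(v_0,\ldots,v_i)$ in $U$ with $v_0=v$ and $i$ even, take~\eqref{eq:expand} with
\[
U'=U\setminus\{v_0,\ldots,v_{i-1}\},\qquad u=v_i,
\]
and multiply it by the weight of the path. Add up all these identities.

On the left side, the path with $i=0$ contributes $Y(U)$. Every other path consists of a path $\gamma$ of odd length $k=i-1$ followed by one more vertex. So the left sides add up to
\[
Y(U)+\sum_{\gamma:\ k\text{ odd}}m(\gamma)\,Y(U\setminus\gamma)\sum_{y\in U\setminus\gamma}m_{v_ky}.
\]
The three terms on the right side of~\eqref{eq:expand} add up to
\begin{align*}
&\sum_{\gamma:\ k\text{ even}}m(\gamma)(q-d_{v_k})Y(U\setminus\gamma)
+q\sum_{\gamma:\ k\text{ odd}}m(\gamma)Y(U\setminus\gamma)\\
&\qquad+\sum_\gamma(-1)^km(\gamma)Y(U\setminus\gamma)\sum_{i<k,\ i\text{ even}}m_{v_kv_i}.
\end{align*}
In the last sum, $\gamma$ is the path $(v_0,\ldots,v_i)$ followed by $\delta$, and $l=k-i$ has the same parity as $k$. Comparing the two sides proves the lemma.
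\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Choose a vertex $z$ such that all other vertices have degree at most $\Delta$. For $U\subseteq V-z$, every path in Lemma~\ref{lem:paths} satisfies $b(\gamma)\leq d_{v_k}\leq\Delta$. By induction on $|U|$, the polynomial $Y(U)$ has nonnegative coefficients in the variable $q-\Delta$. By Lemma~\ref{lem:fermion}, so does $F(G;q)/q=Y(V-z)$. This polynomial is monic, so it is positive for $q>\Delta$.

Now let $G$ be bipartite and $\Delta$-regular. Take $U=V$ and a path $\gamma$ with $m(\gamma)\neq0$. If $k$ is even, then $v_k$ is adjacent to no $v_i$ with $i$ even. If $k$ is odd, then every neighbor of $v_k$ is either such a $v_i$ or lies off the path. In both cases $b(\gamma)=\Delta$. Hence $F(G;\Delta)=0$ by Lemmas~\ref{lem:fermion} and~\ref{lem:paths}.
\end{proof}

\section{Concluding remarks and questions}\label{sec:questions}
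Our results restrict the possible proofs of Conjecture~\ref{conj:sokal}. By Theorem~\ref{thm:main}, a proof must use more than a basis of small cocycles. By Theorem~\ref{thm:clique}, it cannot be an induction that allows arbitrary precolored cliques.

Our matroids are negative at an integer. They are therefore not regular, since for a regular matroid the value at a positive integer counts nowhere-zero tensions.

\begin{question}
Is $\chi(M;q)>0$ for all loopless regular matroids $M$ and all real $q>\Lambda(M)$?
\end{question}

We have not optimized the number $23$. The restriction to integers in Theorem~\ref{thm:asymptotic} comes only from the upper bound on $P(G_m;q)$, since Proposition~\ref{prop:average} holds for real $q$.

\begin{question}
Does Theorem~\ref{thm:main} hold for all $\Lambda\geq3$? Is the supremum of the real zeros for binary matroids with $\Lambda(M)\leq\Lambda$ equal to $(\kappa+o(1))\Lambda$?
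\end{question}

Finally, Theorem~\ref{thm:forest} settles the case $p=0$ of the following question. The case $p=1$ is Conjecture~\ref{conj:sokal} with the maximum degree in place of the maxmaxflow.

\begin{question}
For which $p\in[0,1]$ is~\eqref{eq:potts} positive for all loopless graphs of maximum degree $\Delta$ and all real $q>\Delta$?
\end{question}

\end{document}
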